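\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\z{\zeta}
\def\w{\wedge}
\def\dbar{\bar\partial}
\def\deta{\delta_{\eta}}
\def\ep{\epsilon}
\def\C{{\mathbb C}}
\def\Cn{\C^n}
\def\Hom{\mathrm{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of the weighted Koppelman formula]
{A short proof of the weighted Koppelman formula on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\"otmark constructed weighted Koppelman formulas on complex manifolds
whose diagonal is defined by a section of a holomorphic vector bundle.
We give a short, self-contained proof of her theorem. The singular
kernel is cut off by a weight instead of by a function, which makes its
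singular factor disappear from the derivative. What is left converges
to the diagonal as an ordinary approximate identity. The proof uses
neither the Bochner--Martinelli formula nor residue currents, and it
treats all admissible kernels, weights and coefficient bundles at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In one complex variable, the Cauchy formula expresses the fact that
$\dbar$ of the Cauchy kernel is a point mass. Its counterpart for
$(p,q)$-forms on a complex manifold $X$ is a Koppelman formula, which
comes from an equation of currents
\begin{equation}\label{basic}
\dbar K=[\Delta]-P
\end{equation}
on $X\times X$. Here $[\Delta]$ is integration over the diagonal, $K$
is locally integrable and $P$ is smooth. For explicit kernels, checking
\eqref{basic} away from $\Delta$ is a matter of algebra. The analytic
work lies in finding the contribution of the singularity.

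Berndtsson and Andersson \cite{BA} constructed a large family of
weighted kernels in $\Cn$. Andersson \cite{A1} later described weights
as closed elements for an operator $\nabla$, the difference of a Koszul
differential and $\dbar$. On $n$-dimensional manifolds whose diagonal
is defined by a section of a bundle of rank $n$, unweighted solutions
of \eqref{basic} are due to Berndtsson \cite{B}. G\"otmark \cite{G}
brought these two constructions together. Her main result is
\cite[Theorem~3.4]{G}, with the extensions to general kernels, weights
and line bundles that follow it. It was carried over to vector bundles
in \cite{GSS}, and has been applied to projective spaces, Grassmannians
and flag manifolds \cite{G,GSS,SS}.

The proof in \cite{G} deals with the singularity in three stages. The
Bochner--Martinelli formula is taken as known, a general kernel in
$\Cn$ is compared with the Bochner--Martinelli kernel, and the kernel
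on $X$ is compared with one in $\Cn$. We replace all three by one
identity between smooth forms. The kernel $K$ is built from a singular
solution $u$ of $\nabla u=1$. If $\gamma$ is a weight which equals $1$
near $\Delta$, then $u\w(1-\gamma)$ is smooth and
\[
\nabla\bigl(u\w(1-\gamma)\bigr)=1-\gamma .
\]
Since $u$ does not occur on the right, its residue never has to be
computed. We are free to let $\gamma$ be a product of one-variable
cutoffs, and shrinking its support gives \eqref{basic}. The only
integral to be evaluated is $-\int_0^\infty\chi'(t)\,dt=1$ for a cutoff
function $\chi$.

The weights $\gamma$ are not new. They are products of compactly
supported weights of the kind found in \cite[Section~2]{A2}, and they
also occur as regularizations of Coleff--Herrera products \cite{P,LS}.
Our contribution is to use them to cut off an arbitrary, unrelated $u$.
Remark~\ref{compare} contains a closer comparison with earlier
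arguments.

In Section~\ref{flat} we write down the cutoff weights in $\Cn$.
Section~\ref{manifold} recalls G\"otmark's kernels, proves
\eqref{basic} for them, and deduces the Koppelman formula. No result
from the papers cited above is used in the proofs.

\section{Cutoff weights in $\Cn$}\label{flat}

Let $w_1,\dots,w_n$ be the coordinates of $\Cn$. We work in the
exterior algebra generated by the differentials $dw_j$, $d\bar w_j$ and
by symbols $e_1^*,\dots,e_n^*$ of degree one, with $\dbar e_j^*=0$. Let
$\delta$ be the antiderivation that sends $e_j^*$ to $w_j$ and
annihilates differential forms. Then $\nabla=\delta-\dbar$ is an
antiderivation too, so products of $\nabla$-closed elements are
$\nabla$-closed.

Consider first the case of one variable. Fix a smooth non-increasing
function $\chi(t)$ which is $1$ for $t\le 1/2$ and $0$ for $t\ge1$. For
$0<\ep\le1$ put
\[
\chi_\ep(w)=\chi(|w|^2/\ep^2),\qquad
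\rho_\ep(w)=-\ep^{-2}\chi'(|w|^2/\ep^2)\ge0 .
\]
Both $\dbar\chi_\ep$ and $\delta(\rho_\ep\,d\bar w\w e^*)$ equal
$-w\rho_\ep\,d\bar w$, while $\dbar(\rho_\ep\,d\bar w)=0$. Hence
\begin{equation}\label{one}
\nabla(\chi_\ep+\rho_\ep\,d\bar w\w e^*)=0 .
\end{equation}
Polar coordinates, with $t=|w|^2/\ep^2$, give
\begin{equation}\label{mass}
\int_\C\rho_\ep\,\frac{d\bar w\w dw}{2\pi i}
=-\int_0^\infty\chi'(t)\,dt=1 .
\end{equation}
Thus the term which must be added to a cutoff function to make it
$\nabla$-closed is an approximate identity.

In $n$ variables we take products:
\[
\gamma^\ep=\bigwedge_{j=1}^n
\bigl(\chi_\ep(w_j)+\rho_\ep(w_j)\,d\bar w_j\w e_j^*\bigr),
\qquad
\mu^\ep=\bigwedge_{j=1}^n\rho_\ep(w_j)\frac{d\bar w_j\w dw_j}{2\pi i}.
\]
Write $\gamma^\ep_l$ for the part of $\gamma^\ep$ of degree $l$ in the
$e_j^*$.

\begin{lma}\label{cutoff}
The smooth forms $\gamma^\ep$ and $\mu^\ep$ have the following
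properties.
\begin{enumerate}
\item[(a)] $\nabla\gamma^\ep=0$, and $\gamma^\ep=1$ near the origin.
\item[(b)] $\mu^\ep$ is a probability measure supported in
$\{|w|\le\sqrt n\,\ep\}$.
\item[(c)] For each $a>-2n$ we have, uniformly in $\ep$,
\[
\int_{\Cn}|w|^a\,|\gamma^\ep_l|\,dV\lesssim\ep^{\,a+2(n-l)} .
\]
\end{enumerate}
\end{lma}

\begin{proof}
Each factor of $\gamma^\ep$ is $1$ near $w_j=0$, and the $j$th factors
of $\gamma^\ep$ and $\mu^\ep$ vanish for $|w_j|\ge\ep$. So (a) follows
from \eqref{one}, and (b) from \eqref{mass}. Every term of
$\gamma_l^\ep$ contains exactly $l$ factors $\rho_\ep$, whence
$|\gamma^\ep_l|\lesssim\ep^{-2l}$. The integral of $|w|^a$ over
$\{|w|\le\sqrt n\,\ep\}$ is a constant times $\ep^{a+2n}$, and (c)
follows.
\end{proof}

\section{Weighted Koppelman formulas on manifolds}\label{manifold}

We first recall the setting of \cite{G}. Throughout, $X$ is an
$n$-dimensional complex manifold, $E$ is a Hermitian holomorphic vector
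bundle of rank $n$ over $X_\z\times X_z$, and $\eta$ is a holomorphic
section of $E$ defining the diagonal $\Delta$. This means that
$\{\eta=0\}=\Delta$ and that $d\eta_1\w\dots\w d\eta_n\ne0$ at points
of $\Delta$, where $\eta=\sum\eta_je_j$ in a local frame. All frames
$e_j$ will be holomorphic, and $e_j^*$ denotes the dual frame.

We compute with sections of $\Lambda[T^*(X\times X)\oplus E\oplus E^*]$.
For such a section $F$, let $F_k$ be its part of degree $k$ in $E^*$.
The operator $\dbar$ acts as an antiderivation annihilating $e_j$ and
$e_j^*$. Contraction with $\eta$ is the antiderivation $\deta$ which
sends $e_j^*$ to $\eta_j$ and annihilates the $e_j$ and all
differential forms. Since $\eta$ is holomorphic, these two operators
anticommute, and the antiderivation
\[
\nabla=\deta-\dbar
\]
satisfies $\nabla^2=0$.

Let $\int_EF$ be the differential form which is the coefficient of
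$e_1\w e_1^*\w\dots\w e_n\w e_n^*$ in $F$. It does not depend on the
frame. As $\deta F$ has no part of degree $n$ in $E^*$,
\begin{equation}\label{chain}
\dbar\int_EF=-\int_E\nabla F .
\end{equation}

Let $(\theta_{jk})$ be the matrix of the Chern connection $D$ of $E$,
so that $De_k=\sum_j\theta_{jk}\w e_j$. The covariant derivative of
$\eta$ and the curvature of $E$ are the global sections
\[
D\eta=\sum_j\Bigl(d\eta_j+\sum_k\theta_{jk}\eta_k\Bigr)\w e_j,
\qquad
\tilde\Theta=\sum_{j,k}\dbar\theta_{jk}\w e_j\w e_k^* .
\]
Put
\[
\Omega=\frac1{n!}\left(\frac{D\eta}{2\pi i}
+\frac{i\tilde\Theta}{2\pi}\right)^{n}
=\frac1{n!}\left(\frac{D\eta-\tilde\Theta}{2\pi i}\right)^{n}.
\]

\begin{lma}\label{omega}
We have $\nabla\Omega=0$, and locally
\[
\Omega_0=\bigwedge_{j=1}^n\frac{d\eta_j\w e_j}{2\pi i}
+\mathcal O(|\eta|).
\]
\end{lma}

\begin{proof}
The formulas for $D\eta$ and $\tilde\Theta$ say that
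\[
D\eta-\tilde\Theta=\sum_jd\eta_j\w e_j
+\nabla\sum_{j,k}\theta_{jk}\w e_j\w e_k^*,
\]
and both terms on the right are $\nabla$-closed. The part of degree $0$
in $E^*$ is $D\eta=\sum d\eta_j\w e_j+\mathcal O(|\eta|)$. Now take
$n$th powers.
\end{proof}

The kernels have two more ingredients.

\begin{df}
A smooth section $u=u_1+\dots+u_n$ over $(X\times X)\setminus\Delta$,
where $u_k$ is a $(0,k-1)$-form with values in $\Lambda^kE^*$, is
\emph{admissible} if $\nabla u=1$ there and
$|u_k|\lesssim|\eta|^{1-2k}$ near each point of $\Delta$.
\end{df}

\begin{ex}\label{standard}
The standard choice is $u=\sum_{k\ge1}\sigma\w(\dbar\sigma)^{k-1}$,
where $\sigma=s/|\eta|^2$ and $s$ is the smooth section
$\langle\,\cdot\,,\eta\rangle$ of $E^*$. The terms with $k>n$ vanish.
From $\deta\sigma=1$ we get $\deta\dbar\sigma=0$, and so
\[
\nabla u=\sum_{k\ge1}
\bigl((\dbar\sigma)^{k-1}-(\dbar\sigma)^k\bigr)=1 .
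\]
Since $|s|=|\eta|$ and $\dbar|\eta|^2=\mathcal O(|\eta|)$, we have
$|\sigma|=|\eta|^{-1}$ and $|\dbar\sigma|\lesssim|\eta|^{-2}$. Hence
$u$ is admissible.
\end{ex}

\begin{df}
Let $H\to X$ be a holomorphic vector bundle, with pullbacks $H_\z$ and
$H_z$ to $X\times X$. A \emph{weight} for $H$ is a smooth section
$g=g_0+\dots+g_n$, where $g_k$ is a $(0,k)$-form with values in
$\Lambda^kE^*\otimes\Hom(H_\z,H_z)$, such that $\nabla g=0$ and $g_0$
is the identity on $\Delta$.
\end{df}

We suppress the identity map of $H$ from the notation. In particular,
$[\Delta]$ stands for the current of integration multiplied by this
map. Scalar weights correspond to the trivial line bundle, and the
unweighted case to $g=1$.

\begin{thm}[G\"otmark \cite{G}; see \cite{GSS} for $H$ of higher rank]
\label{main}
Let $u$ be admissible, let $g$ be a weight, and put
\[
K=\int_Eu\w g\w\Omega,\qquad P=\int_Eg\w\Omega .
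\]
Then $K$ is locally integrable on $X\times X$, and
\[
\dbar K=[\Delta]-P
\]
in the sense of currents.
\end{thm}

The forms $K$ and $P$ have bidegrees $(n,n-1)$ and $(n,n)$. When $g=1$,
only the curvature contributes to $P$, which is then the top Chern form
$\det(i\Theta/2\pi)$ of $E$.

\begin{proof}
Let $G$ be any smooth $\nabla$-closed section over an open set. Outside
$\Delta$ we have $\nabla(u\w G)=G$, so \eqref{chain} gives
\begin{equation}\label{smooth}
\dbar\int_Eu\w G=-\int_EG .
\end{equation}
If $G$ vanishes near $\Delta$, then so do both sides, and
\eqref{smooth} holds across $\Delta$ as well.

The section $F=g\w\Omega$ is $\nabla$-closed by Lemma~\ref{omega}, and
the choice $G=F$ proves the theorem outside $\Delta$. The statement is
local, so it remains to consider a neighborhood $U$ of a point of
$\Delta$. Choose a frame for $E$, and use one frame for $H$ in both
variables. Complete $w_j=\eta_j$ to holomorphic coordinates $(w,\tau)$,
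and let $U$ be a polydisc which is relatively compact in the chart. On
$U$ we have $\Delta=\{w=0\}$, and $|\eta|$ is comparable to $|w|$. Thus
$K=\mathcal O(|w|^{1-2n})$ is integrable.

Regard $\gamma^\ep$ and $\mu^\ep$ as forms on $U$ independent of
$\tau$. By Lemma~\ref{cutoff}(a), the section $G=(1-\gamma^\ep)\w F$ is
$\nabla$-closed and vanishes near $\Delta$. Hence, in all of $U$,
\begin{equation}\label{key}
\dbar\Bigl(K-\int_Eu\w\gamma^\ep\w F\Bigr)=\int_E\gamma^\ep\w F-P .
\end{equation}
We let $\ep\to0$ on each side.

On the left, $u_k\w\gamma^\ep_l=0$ unless $k+l\le n$, because $E$ has
rank $n$. For $k+l\le n$, Lemma~\ref{cutoff}(c) with $a=1-2k$ yields
\begin{equation}\label{error}
\|u_k\w\gamma^\ep_l\|_{L^1(U)}\lesssim\ep^{\,1+2(n-k-l)}\le\ep .
\end{equation}
So the form in parentheses tends to $K$ in $L^1(U)$, and the left side
of \eqref{key} tends to $\dbar K$ as a current.

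On the right, the terms $\gamma^\ep_l\w F$ with $l<n$ tend to $0$ in
$L^1(U)$, by Lemma~\ref{cutoff}(c) with $a=0$. The remaining term is
$\gamma_n^\ep\w F=\gamma^\ep_n\w F_0$. Since $g_0=1+\mathcal O(|w|)$,
Lemma~\ref{omega} shows that
\[
F_0=g_0\,\Omega_0=\bigwedge_{j=1}^n\frac{dw_j\w e_j}{2\pi i}
+\mathcal O(|w|).
\]
The contribution of $\mathcal O(|w|)$ tends to $0$ in $L^1(U)$, by
Lemma~\ref{cutoff}(c) with $a=1$. We are left with
\[
\int_E\,\bigwedge_{j=1}^n\Bigl(\rho_\ep(w_j)\,d\bar w_j\w e_j^*\w
\frac{dw_j\w e_j}{2\pi i}\Bigr)=\mu^\ep ,
\]
where no sign appears because $e_j^*$ commutes with $dw_j\w e_j$.
Finally, let $\psi$ be a test form of bidegree $(n,n)$ in $U$, and let
$f(w,\tau)\,dV(\tau)$ be its term without any $dw_j$ or $d\bar w_j$. By
Lemma~\ref{cutoff}(b),
\[
\int_U\mu^\ep\w\psi=\int_w\mu^\ep\int_\tau f(w,\tau)\,dV(\tau)
\longrightarrow\int_\tau f(0,\tau)\,dV(\tau)=\int_\Delta\psi .
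\]
The right side of \eqref{key} therefore tends to $[\Delta]-P$.
\end{proof}

The integral formula follows in the usual way, as in
\cite[Theorem~2.3]{G}, and we include the argument for completeness.
When integrating over $\z$, we place the differentials in $\z$ to the
left of those in $z$.

\begin{cor}[Koppelman's formula]\label{koppelman}
Let $W\subset\subset X$ be open, with smooth or empty boundary, and let
$\phi$ be a smooth $H$-valued $(p,q)$-form on $\overline W$. Then, as
currents in $z\in W$,
\[
\phi(z)=\int_{\partial W}K\w\phi+\int_WK\w\dbar\phi
+\dbar_z\int_WK\w\phi+\int_WP\w\phi ,
\]
with integration in $\z$.
\end{cor}

\begin{proof}
Let $\psi$ be an $H^*$-valued test form of bidegree $(n-p,n-q)$ in $W$,
and put $T=K\w\phi(\z)\w\psi(z)$. Its bidegree is $(2n,2n-1)$, so
$dT=\dbar T$, and Theorem~\ref{main} gives
\begin{multline*}
[\Delta]\w\phi\w\psi=dT+K\w\dbar\phi\w\psi\\
+(-1)^{p+q}K\w\phi\w\dbar\psi+P\w\phi\w\psi .
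\end{multline*}
Integrate over $W\times W$. Stokes' theorem turns the integral of $dT$
into $\int_{\partial W\times W}T$. It applies because $T$ is smooth
near $\partial W\times W$, and hence is the sum of a smooth form and a
current with compact support in $W\times W$. Since $\int_WK\w\phi$ has
degree $p+q-1$, the five integrals obtained are the five terms of the
asserted formula, each applied to $\psi$.
\end{proof}

\begin{ex}
Take $X=\Cn$, the trivial bundle $E$ with its flat metric,
$\eta=\z-z$, $g=1$, and $u$ as in Example~\ref{standard}. Then $P=0$,
and $K$ is obtained from $u_n$ by substituting $d\eta_j/2\pi i$ for
$e_j^*$. That is, $K=b\w(\dbar b)^{n-1}$ with
$b=\partial|\eta|^2/(2\pi i|\eta|^2)$. The
Bochner--Martinelli--Koppelman formula, which is an input in \cite{G},
is thus a special case of what has been proved.
\end{ex}

\begin{rem}
The growth condition on $u$ was used only for the integrability of $K$
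and in \eqref{error}. It can be weakened to the requirement that each
$|\eta|^{2k-2n}u_k$ be locally integrable. Indeed, if $k+l\le n$, then
$|\gamma_l^\ep|\lesssim\ep^{2k-2n}\lesssim|w|^{2k-2n}$ on the support
of $\gamma^\ep$, so $u_k\w\gamma^\ep_l\to0$ in $L^1(U)$ by dominated
convergence.
\end{rem}

\begin{rem}\label{compare}
The formalism and the computation outside $\Delta$ are those of
\cite{A1,G}, and the identity $\nabla\Omega=0$ comes from
\cite[Lemma~3.3]{G}. The difference lies on $\Delta$. There \cite{G}
introduces the residue current $R=1-\nabla u$, quotes the
Bochner--Martinelli formula (Proposition~2.1), and transfers it to
other kernels in $\Cn$ by applying Stokes' theorem to $u\w u_{BM}$
outside shrinking tubes, $u_{BM}$ being the Bochner--Martinelli
solution (Proposition~2.2). The leading term of $K$ is then split into
a kernel in $\Cn$ and a remainder, and both the remainder and its
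$\dbar$ are estimated. The paper \cite{GSS} refers to this proof. All
of these steps are replaced here by the passage to the limit in
\eqref{key}. The count $k+l\le n$ in \eqref{error} is borrowed from
them: it is the one which makes $u\w u_{BM}$ less singular than $u$.

For $g=1$ and the standard $u$, the theorem also follows from
\cite{B}, where the kernel arises from a deformation of the connection,
and from Andersson's generalized Poincar\'e--Lelong formula \cite{A3}.
The latter allows arbitrary holomorphic sections, and its proof uses
resolution of singularities and King's formula.

Closest in spirit to our argument are the smooth approximations given
by the Gaussian forms of Mathai and Quillen \cite{MQ} and by
Samuelsson's regularizations \cite{S}. For instance, the regularization
$s/(\nabla s+\ep)$ of the standard $u$ can be written as
$u\w(1-\gamma)$ with $\gamma=\ep/(\nabla s+\ep)$. That product is
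smooth because $u$ and $\gamma$ are made from the same section $s$, so
the construction is tied to one kernel and to the metric. Our
$\gamma^\ep$ is identically $1$ near $\Delta$. It therefore removes the
singularity of every $u$, and it can be chosen independent of the
metric and with separated variables.
\end{rem}

\end{document}
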